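\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Tangle hierarchies and the representativity of spatial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57M15, 05C10}
\keywords{knot, spatial graph, representativity, double bubble, spherewidth, treewidth}

\begin{abstract}
First, we extend Ozawa's inequality $r(\Gamma)\le bs(\Gamma)/2$ for the representativity of a spatial graph, and its refinement by Blair and Ozawa, to decompositions which branch like a tree.

Next, we compare the representativity of a non-trivial link $L$ with its spherewidth, and prove
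\[
r(L)\le \min\Bigl\{sw(L)-1,\ \frac67\, sw(L)\Bigr\}.
\]
The previous bound, due to Lunel and de Mesmay, was $\frac32 sw(L)$. For the representativity on a torus we obtain the constant $\frac34$, which is best possible. As applications, we compute the spherewidth of the $(p,q)$-torus link for $p\le q\le\lceil 4p/3\rceil$, and show that the treewidth of every $(p,q)$-torus knot with $p<q$ lies between $p-2$ and $p+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spatial graph which is wound densely on a closed surface should be hard to cut into trivial pieces. This is well understood when the cuts are parallel spheres. In this paper, we study cuts which are allowed to branch.

Subsection \ref{sub1} recalls the known bounds. The main theorem is stated in subsection \ref{sub2}. We turn to the spherewidth of links in subsection \ref{sub3}, and to the treewidth of knots in subsection \ref{sub4}.

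\subsection{Known upper bounds for the representativity}\label{sub1}

All closed surfaces denoted by $F$ are connected and have positive genus. For a spatial graph $\Gamma\subset F\subset S^3$, let $r(F,\Gamma)$ be the least value of $|\partial D\cap\Gamma|$ over the compressing disks $D$ for $F$. The {\em representativity} $r(\Gamma)$ is the maximum of $r(F,\Gamma)$ over all $F\supset\Gamma$.

A surface is {\em transverse} to $\Gamma$ if it misses the vertices and crosses the edges transversely. We call a 3-ball $B$ with boundary transverse to $\Gamma$ a {\em bridge ball} if $\Gamma\cap B$ is a forest, possibly empty, lying in a properly embedded disk. The {\em bridge string number} $bs(\Gamma)$ is the least value of $|S\cap\Gamma|$ over the spheres $S$ which bound two bridge balls. Ozawa \cite[Theorem 1.2]{O1} proved
\begin{equation}\label{eq:O}
r(\Gamma)\le bs(\Gamma)/2
\end{equation}
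for non-trivial spatial graphs. The {\em trunk} of a knot $K$ is the largest number of points of $K$ on a level sphere, minimized over all Morse positions. Blair and Ozawa \cite{BO} refined \eqref{eq:O} for knots to
\begin{equation}\label{eq:BO}
r(K)\le trunk(K)/2.
\end{equation}
Building on an argument of Pardon \cite{P}, Lunel and de Mesmay \cite{LM} treated tree-like sweepouts, and proved
\begin{equation}\label{eq:LM}
r(\Gamma)\le \tfrac32\, sw(\Gamma),
\end{equation}
where $sw$ is the spherewidth (see subsection \ref{sub3}). For a sweepout without branching, \eqref{eq:LM} is weaker than \eqref{eq:BO} by a factor of three. To our knowledge it has not been improved, and it is the bound used in the recent paper \cite{E}.

\subsection{Tangle hierarchies of spatial graphs}\label{sub2}

A {\em double bubble} is a union of three disks in $S^3$, its {\em pages}, which have a common boundary and disjoint interiors.

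Start with the two balls bounded by a sphere $S$ transverse to $\Gamma$. Repeatedly choose one of the current balls $B$, and cut it in two along a properly embedded disk $D$ which is transverse to $\Gamma$ and satisfies $\partial D\cap\Gamma=\emptyset$. Each cut determines a double bubble $\partial B\cup D$. We call this process a {\em tangle hierarchy} for $\Gamma$ if it ends with bridge balls only.

The {\em width} $w$ of the hierarchy is the largest number of points of $\Gamma$ on $S$ or on one of these double bubbles. Its {\em page number} $m$ is the least integer $m\ge0$ such that each of these double bubbles has a page meeting $\Gamma$ in at most $m$ points.

\begin{theorem}\label{main}
If a spatial graph $\Gamma$ has a tangle hierarchy of width $w$ and page number $m$, then
\[
r(\Gamma)\le \min\Bigl\{\frac{w+\max\{m-2,0\}}{2},\ \frac{4w}{7}\Bigr\}.
\]
Moreover, $r(F,\Gamma)\le w/2$ for every torus $F$ containing $\Gamma$, whatever the value of $m$.
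\end{theorem}

A hierarchy without cuts gives \eqref{eq:O}. The case $m=0$ gives \eqref{eq:BO}, and the case $w=6$, $m=2$ gives the bound $r(K)\le3$ for algebraic knots \cite{O2}. See subsection \ref{old}.

The main step is Proposition \ref{key}. It says that if a double bubble cuts through a handle of $F$, then it contains the boundary of a compressing disk which carries at most $4/7$ of its points of $\Gamma$, and at most half of them when $F$ is a torus. The plan of following the genus of $F$ through double bubbles comes from \cite{P} and \cite{LM}, and the constant in \eqref{eq:LM} corresponds to the fraction $1$. The improvement comes from simplifying the double bubble until it cuts $F$ into polygons with at least six sides.

\subsection{The spherewidth of links}\label{sub3}

Following \cite{LM}, a {\em sphere decomposition} of a PL link $L$ is a continuous map $f$ from $S^3$ onto a finite trivalent tree $T$ with the following fibers. Over a leaf, the fiber is a point outside $L$. Over a trivalent vertex, it is a PL double bubble transverse to $L$. Over any other point, it is a PL sphere meeting $L$ in a finite set. The {\em width} of $f$ is the supremum of the sizes of these finite sets, and the {\em spherewidth} $sw(L)$ is the least width of a sphere decomposition.

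\begin{theorem}\label{sphere}
For a non-trivial link $L$,
\[
r(L)\le \min\Bigl\{sw(L)-1,\ \frac67\, sw(L)\Bigr\}.
\]
If $F$ is a torus containing $L$, then $sw(L)\ge 2\lceil 2r(F,L)/3\rceil$, and in particular $r(F,L)\le\frac34 sw(L)$.
\end{theorem}

The bound for tori is attained by the torus links $T(p,q)$ with $q$ close to $p$.

\begin{theorem}\label{exact}
If $2\le p\le q\le\lceil 4p/3\rceil$, then $sw(T(p,q))=2\lceil 2p/3\rceil$.
\end{theorem}

Thus the best constant $c$ in $r(L)\le c\cdot sw(L)$ satisfies $3/4\le c\le 6/7$. We have not determined it for surfaces of higher genus.

\subsection{The treewidth of knots}\label{sub4}

Let $tw(K)$ be the least treewidth of the underlying 4-valent graph of a diagram of a knot $K$. De Mesmay, Purcell, Schleimer and Sedgwick \cite{MPSS} showed that it is unbounded on torus knots, and $tw(T(p,q))\ge\frac13\min\{p,q\}$ is proved in \cite{LM}. We find the value up to an additive constant.

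\begin{theorem}\label{tree}
For a non-trivial knot $K$, we have $tw(K)\ge\frac78 r(K)-2$, and $tw(K)\ge r(F,K)-2$ for every torus $F$ containing $K$. For coprime integers $2\le p<q$,
\[
p-2\le tw(T(p,q))\le p+1.
\]
\end{theorem}

\section{Preparations}

We pass freely between the PL and smooth categories, and round corners without comment. Let $g$ be the genus of $F$. For $A\subset F$, let $\rk A$ be the rank of the map $H_1(A;\mathbb Z_2)\to H_1(F;\mathbb Z_2)$. For a subpolyhedron $A$, duality gives
\begin{equation}\label{dual}
\rk A+\rk(F-A)=2g.
\end{equation}
The genus of a disconnected surface means the sum of the genera of its components. It is at most $g$ for any subsurface of $F$. For a graph $G\subset F$,
\begin{equation}\label{full}
F-G\text{ has genus }g\iff\text{every cycle of $G$ separates $F$}.
\end{equation}
Indeed, the left side implies $\rk G=0$ by \eqref{dual}. Conversely, if $\rk G=0$, then a regular neighborhood of $G$ is planar and all its boundary loops separate $F$.

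\subsection{The genus of a ball}

The first lemma is the innermost disk argument used in \cite{O1} and \cite{BO}.

\begin{lemma}\label{two}
Let $S$ be a sphere transverse to $F$. If at least two loops of $F\cap S$ are essential in $F$, then two of them bound compressing disks. Otherwise, every loop of $F\cap S$ separates $F$ and bounds a disk on each side of $F$.
\end{lemma}

\begin{proof}
Suppose that an essential loop bounds a disk in $S$ whose interior meets $F$ only in inessential loops. Cutting and pasting along disks of $F$ turns this disk into a compressing disk, without changing it near its boundary. If there are at least two essential loops, then two of them bound such disks. If there is exactly one, then it bounds two such disks, on opposite sides of $F$. It separates $F$ because $F\cap S$ is null-homologous in $F$. The assertions on inessential loops are clear.
\end{proof}

Let $\Gamma\subset F$. A sphere or a double bubble is {\em generic} if it is transverse to both $F$ and $\Gamma$. For a double bubble, this includes that the boundary of the pages is transverse to $F$ and misses $\Gamma$. For a region $B\subset S^3$, let $\gamma(B)$ be the genus of $F\cap B$.

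\begin{lemma}\label{genus}
Let $B$ be a ball with generic boundary, and suppose that $|\partial B\cap\Gamma|<2r(F,\Gamma)$.
\begin{enumerate}
\item If $B^c$ is the complementary ball, then $\gamma(B)+\gamma(B^c)=g$.
\item If $B'$ has generic boundary and is isotopic to $B$ through balls with boundary transverse to $\Gamma$, then $\gamma(B')=\gamma(B)$.
\item If $B$ is a bridge ball, then $\gamma(B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two loops of $F\cap\partial B$ cannot both bound compressing disks. So all the loops separate $F$ by Lemma \ref{two}, and \eqref{full} applies.

(2) Perturb the isotopy so that the sphere has only finitely many tangencies with $F$, all of Morse type and at different times. The number of points of $\Gamma$ on the sphere is constant, so at all other times its loops separate $F$. A center does not affect the genus. At a saddle, a band is attached to $F\cap B$, in one direction of time. This changes the genus only if the band joins two boundary loops of one component of $F\cap B$. Such loops would be non-separating.

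(3) Let $\Delta\subset B$ be a disk containing $\Gamma\cap B$. Delete short segments at the ends of $\Gamma\cap B$ on $\partial B$, and join the remaining components into one tree by arcs in $\Delta$ with interiors disjoint from $\Gamma$. (Take a point if $\Gamma\cap B=\emptyset$.) As in \cite[Lemma 2.1]{O1}, $B$ shrinks to a regular neighborhood of this tree by an isotopy allowed in (2). Once the added arcs are transverse to $F$, a thin neighborhood of the tree meets $F$ in disks.
\end{proof}

\subsection{Double bubbles in a cellular position}

Let $X=D_1\cup D_2\cup D_3$ be a double bubble transverse to $F$, and put $U=\partial D_i$. It divides $S^3$ into balls $B_1,B_2,B_3$, where $\partial B_i$ consists of the two pages other than $D_i$. Then $G=X\cap F$ is a trivalent graph with vertex set $U\cap F$, possibly with circle components. We call $X$ {\em critical} if some cycle of $G$ is non-separating in $F$. A {\em compressing cycle} is a cycle of $G$ which bounds a compressing disk for $F$.

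Until Corollary \ref{add}, we forget $\Gamma$ and only fix a finite set of {\em marks} on $G-U$. Let $\|Y\|$ be the number of marks in $Y$, and put
\[
a_i=\|D_i\|,\qquad W=a_1+a_2+a_3 .
\]
When $G$ is replaced by a subgraph, we discard the marks outside it.

We call $X$ {\em cellular} if every $F\cap B_i$ consists of disks. These disks are the {\em faces} of $B_i$.

\begin{lemma}\label{cellular}
If $X$ is critical, then one of the following holds.
\begin{enumerate}
\item There is a compressing cycle $C$ with $2\|C\|\le W$.
\item There is a closed surface $F_0$ with $1\le g(F_0)\le g$ for which $X$ is cellular, such that $X\cap F_0$ is a component of $G$, and every compressing cycle for $F_0$ is a compressing cycle for $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails. By Lemma \ref{two}, every loop of every $F\cap\partial B_i$ separates $F$ and bounds a disk on each side. Let $G_0$ be a component of $G$ containing a non-separating cycle. It is not a circle, since a circle component lies in a page. Let $N$ be its regular neighborhood in $F$.

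Each loop $l$ of $\partial N$ is parallel to a loop of some $F\cap\partial B_i$, so it bounds a disk on each side of $F$. An innermost loop argument makes these disks disjoint for different $l$. We obtain disjoint spheres $S_l$ with $S_l\cap F=l$. On the sides away from $N$, they bound disjoint balls which together contain $F-N$. Replace the part of $F$ in each of these balls by a properly embedded disk. This gives a closed surface $F_1\supset N$ with $1\le g(F_1)\le g$. Each of the balls is a regular neighborhood of a disk in $F_1$. Hence a compressing disk for $F_1$ with boundary in $G_0$ can be isotoped off the balls, and it is then a compressing disk for $F$.

On the other hand, $N\cap B_i$ consists of collars on disjoint loops of $\partial B_i$, so it can be capped off by disjoint disks inside $B_i$. Doing so for all $i$ gives a closed surface $F_0\supset N$ for which $X$ is cellular, with $X\cap F_0=G_0$. The exterior of $G_0$ is irreducible because $G_0$ is connected. The surfaces $F_0$ and $F_1$ meet it in two systems of disjoint disks with the same boundary. Therefore $F_0$ and $F_1$ are ambient isotopic relative to $G_0$, and (2) follows.
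\end{proof}

If $X$ is cellular, then $G$ is connected. Let $2n$ be its number of vertices. Each page meets $F$ in $n$ arcs, which we call {\em chords}. Each vertex lies on exactly one face of each $B_i$, and the sides of a face lie alternately in two pages. If $B_i$ has $f_i$ faces, then Euler's formula reads
\begin{equation}\label{euler}
n-(f_1+f_2+f_3)=2g-2.
\end{equation}
In particular, $n\ge3$.

\subsection{Peripheral sets of chords}

In this subsection $X$ is cellular. A chord cuts its page into two closed {\em half-disks}. A set $E$ of chords of $D_i$ is {\em peripheral} if it is the set of all chords contained in some union of disjoint half-disks. For example, the set of all chords of $D_i$ but one is peripheral. So is the set $E_i(I)$ of chords of $D_i$ with both ends in a given arc $I\subset U$. For any set $E$ of chords of $D_i$, put
\[
F_E=(F\cap B_i)\cup\bigcup_{e\in E}e .
\]
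Adding one chord to $E$ raises $\rk F_E$ by at most one.

\begin{lemma}\label{peripheral}
Let $E$ be a peripheral set of chords of $D_i$. If $F_E$ contains a loop which is essential in $F$, then there is a compressing cycle $C$ with
\[
2\|C\|\le W-a_i+2\|E\|.
\]
\end{lemma}

\begin{proof}
Deleting the chord $e$ which cuts off one of the half-disks leaves a peripheral set. Since $F_\emptyset$ consists of disks, we may assume that $F_{E-e}$ contains no essential loop. Let $Y$ be a thin regular neighborhood of the union of $B_i$ and the half-disks defining $E$. Then $Y$ is a ball, and $F\cap Y$ is obtained from a regular neighborhood $N$ of $F_{E-e}$ by attaching a band along $e$.

Since $N$ contains no essential loop, it lies in a union of disjoint disks of $F$ bounded by loops of $\partial N$. Since $F_E$ contains an essential loop, the band lies outside these disks and joins one of them to itself, forming an essential annulus $A$. The two loops of $\partial A$ are the only essential loops of $F\cap\partial Y$. By Lemma \ref{two}, the core of $A$ bounds a compressing disk.

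Join the ends of $e$ by a path in $F_{E-e}$ which visits each face of $B_i$ at most once. In each visited face, let the path follow that one of the two boundary arcs which has fewer marks. Together with $e$, this gives a cycle $C$ of $G$ isotopic to the core of $A$. The faces of $B_i$ carry $W-a_i$ marks in total, so $\|C\|\le (W-a_i)/2+\|E\|$.
\end{proof}

The next lemma produces peripheral sets to which Lemma \ref{peripheral} applies.

\begin{lemma}\label{count}
Suppose that every face has at least six sides, and that $f_3\ge f_1,f_2$. Let $\alpha$ be an arc properly embedded in $D_1$ and disjoint from $F$, whose ends cut $U$ into arcs $I$ and $J$. Then
\[
\rk F_{E_1(I)}+\rk F_{E_2(J)}\ge2.
\]
\end{lemma}

\begin{proof}
Let $c$ be a face of $B_3$ with $2k_c$ sides. Suppose that it has vertices in both $I$ and $J$. Along $\partial c$, its vertices then fall into $p$ maximal runs in $I$ and $p$ maximal runs in $J$, for some $p\ge1$. No chord of $D_1$ joins $I$ to $J$, so every run has at least two vertices. Hence
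\[
p-1\le\lfloor k_c/2\rfloor-1\le k_c-3.
\]
Draw $p-1$ arcs in $c$, with disjoint interiors and with ends at vertices in $I$, which separate the $J$-runs from one another. Let $A$ be the union of $F_{E_1(I)}$ and all these arcs. By \eqref{euler}, the number of arcs is at most
\[
\sum_{c\subset B_3}(k_c-3)=n-3f_3\le 2g-2.
\]
Thus $\rk A\le\rk F_{E_1(I)}+2g-2$.

A loop in $F-A$ passes only through faces of $B_2$ and $B_3$, and crosses only chords in $E_1(J)$. Consider one of its subarcs in a face $c$ of $B_3$. Its ends are joined by a path in $\partial c$ which runs along sides having both vertices in $J$. Each of these sides is either a chord of $D_1$, and so lies on a face of $B_2$, or belongs to $E_2(J)$. Hence the loop is homotopic into $F_{E_2(J)}$, and $\rk(F-A)\le\rk F_{E_2(J)}$. Now \eqref{dual} gives the assertion.
\end{proof}

\begin{lemma}\label{balance}
The arc $\alpha\subset D_1-F$ can be chosen so that each of $E_1(I)$ and $E_1(J)$, after the deletion of at most one chord, is a peripheral set with at most $2a_1/3$ marks.
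\end{lemma}

\begin{proof}
If there is a chord $e$ such that both components of $D_1-e$ have at most $a_1/2$ marks, take $\alpha$ parallel to $e$, and delete $e$. Otherwise, orient each edge of the tree dual to the chords toward the side with more than $a_1/2$ marks. A sink is a region $R$ of $D_1-F$ surrounded by half-disks, each of which has fewer than $a_1/2$ marks. Take a shortest sequence of consecutive half-disks having at least $a_1/3$ marks in total. It has at most $2a_1/3$ marks. Let $\alpha\subset R$ separate it from the remaining half-disks.
\end{proof}

\subsection{Reduced double bubbles}

A cellular double bubble $X$ is {\em reduced} if there is no critical double bubble $X'$ such that $X'\cap F$ is contained in $G$ and has fewer vertices than $G$.

A loop $\delta\subset\partial B_i-F$ transverse to $U$ is a {\em splitting loop} if
\begin{enumerate}
\item[(a)] both disks bounded by $\delta$ in $\partial B_i$ meet $F$, and
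\item[(b)] one of these disks meets one of the two pages of $\partial B_i$ in a connected set.
\end{enumerate}
Condition (a) forces $\delta$ to meet $U$. If $|\delta\cap U|=2k$, then $U$ cuts each of the two disks into $k+1$ pieces. So (b) is automatic when $|\delta\cap U|\le4$.

\begin{lemma}\label{split}
A reduced double bubble has no splitting loop, and all its faces have at least six sides.
\end{lemma}

\begin{proof}
Suppose that $\delta\subset\partial B_1$ is a splitting loop. Since $F\cap B_1$ consists of disks, $\delta$ bounds a disk in $B_1-F$. This disk cuts $B_1$ into balls $P$ and $Q$, each containing a face. We may assume that $P\cap D_2$ is connected. If $|\delta\cap U|=2k$, then $P$ contains $k$ of the $k+1$ pieces into which $\delta$ cuts $D_3$. Hence $P\cap D_2$ and $Q\cap D_3$ are both disks, and $P\cup B_3$ and $Q\cup B_2$ are complementary balls.

Let $X'$ and $X''$ be the double bubbles which divide $S^3$ into
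\[
P,\ B_3,\ Q\cup B_2\qquad\text{and}\qquad Q,\ B_2,\ P\cup B_3
\]
respectively. Both meet $F$ in subgraphs of $G$. The vertices of these subgraphs are those of the faces in $P$ and in $Q$ respectively, so each has fewer vertices than $G$. As $X$ is reduced, neither $X'$ nor $X''$ is critical. Then \eqref{full} gives $\gamma(Q\cup B_2)=g=\gamma(P\cup B_3)$, which is impossible for complementary balls.

Now suppose that a face $c$ of $B_i$ has at most four sides. Since $n\ge3$, there is another face in $B_i$. Pushing $\partial c$ slightly toward the boundary of that face gives a splitting loop.
\end{proof}

A chord is {\em outermost} if one of its half-disks contains no other chord. We call such a half-disk a {\em bigon}.

\begin{lemma}\label{torus}
Let $F$ be a torus and let $X$ be reduced. Then $F_{\{e\}}$ contains an essential loop for every outermost chord $e$.
\end{lemma}

\begin{proof}
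By \eqref{euler}, there are $n$ faces, with $6n$ sides in total. So every face is a hexagon by Lemma \ref{split}, and $G$ lifts to the regular hexagonal tiling of the plane. Call a chord of $D_i$ {\em closed} if both its ends lie on the same face of $B_i$. In the plane, the two corresponding hexagons are always distinct. Hence it suffices to show that $e$ is closed. This is clear if $n=3$. So we assume that every ball has $n/3\ge2$ faces.

{\em Step 1: a row of hexagons through $e$.}
Let $\beta$ be the bigon of $e$, and let $V$ be the side of $F$ which contains $\beta$. Let $c$ be a face having $e$ as a side, say $c\subset B_j$, and let $\Delta\subset\partial B_j$ be the disk bounded by $\partial c$ which contains $\beta$. Pushing $\partial c$ into $\Delta$ and across $\beta$ gives a loop which meets $U$ in four points. It is not a splitting loop, so the interior of $\Delta$ misses $F$. Thus $c\cup\Delta$ bounds a ball $R_c\subset V\cap B_j$.

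Three arcs of $U$ cut $\Delta$ into four pieces. If three of the pieces were bigons, then a parallel copy of $\partial c$ outside $\Delta$ would be a splitting loop. So the pieces are, in order, a bigon, two quadrilaterals and a bigon. The chords of these bigons are opposite sides of $c$. The other two vertices of $c$, which we call its {\em middle vertices}, are joined by an arc of $U\cap V$.

The same argument applies to the side opposite to $e$ and the next face. Continuing, we obtain a closed row of distinct faces $c_1,\ldots,c_t$. Consecutive faces share an outermost chord with its bigon in $V$, which we call a {\em rung}. No vertex lies on two rungs. Indeed, only one arc of $U\cap V$ ends at a vertex, so two such rungs would have the same ends and would bound a face with two sides.

{\em Step 2: the row touches itself.}
Suppose that two faces of the row share a side $s$ which is not a rung. Each of these faces has a rung at one end of $s$, and the two rungs are at different ends. So each end $u$ of $s$ lies on a rung $e'$, and is a middle vertex of a face $c_k$ of the row, namely the face at $u$ which does not contain $e'$. The arc of $U\cap V$ starting at $u$ leads to the other end of $e'$, and also to the other middle vertex of $c_k$. Hence $e'$ is closed, and all three faces at each end of $e'$ belong to the row. We can therefore repeat the argument with every other edge at either end of $e'$ in place of $s$. Since $G$ is connected, every rung is closed. In particular, $e$ is closed.

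{\em Step 3: the row does not touch itself.}
We show that this case cannot occur. Here $A=\bigcup c_k$ is an embedded annulus. The balls $R_{c_k}$ are glued along the bigons to form a solid torus. It is a product region between $A$ and the annulus $A'$ formed by the quadrilaterals, since a bigon is a meridian disk meeting each of $A$ and $A'$ in one spanning arc.

Push $A$ across this solid torus and slightly beyond $A'$. The only sheets of $X$ which leave $A'$ outward do so along the arcs of $U$ joining middle vertices. Hence, applying the inverse isotopy to $X$, we obtain a double bubble $X'$ whose graph $G'=X'\cap F$ arises from $G$ by erasing all edges in $A$ and drawing, in each $c_k$, the diagonal between the middle vertices. Move this diagonal onto the half of $\partial c_k$ which contains the rung $c_k\cap c_{k+1}$. These paths are disjoint. So, after an ambient isotopy, $G'$ is a subgraph of $G$ with fewer vertices.

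Draw the tiling of the plane with the rungs vertical. The lift of $G'$ contains every vertical edge, and it joins the top of each vertical edge to the bottom of a higher one. Therefore $G'$ contains a closed path with non-zero vertical displacement, and hence a non-separating cycle. Thus $X'$ is critical, and $X$ is not reduced.
\end{proof}

\subsection{Compressing cycles with few marks}

\begin{proposition}\label{key}
Let $X$ be critical. Then each of the following is satisfied by some compressing cycle $C$.
\begin{enumerate}
\item $2\|C\|\le W+\max\{a_i-2,0\}$, for any given $i$.
\item $2\|C\|\le 8W/7$.
\item $2\|C\|\le W$, provided that $F$ is a torus.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{cellular}, we may assume that $X$ is cellular. Let $E$ consist of all chords of $D_i$ but one, where the omitted chord carries a mark if $a_i>0$. The faces of $B_i$ and all the chords of $D_i$ together contain $G$, so $\rk F_E\ge2g-1>0$. Now apply Lemma \ref{peripheral}.

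For (2) and (3), we apply Lemma \ref{cellular}. If the resulting cellular double bubble is not reduced, we pass to a critical one whose graph is a subgraph with fewer vertices, and repeat. These steps do not increase $W$, they keep a torus a torus, and every compressing cycle at the end is a compressing cycle at the start. So we may assume that $X$ is reduced.

(2) Number the pages so that $f_3\ge f_1,f_2$ and $a_1\le a_2$. Choose $\alpha$ as in Lemma \ref{balance}, and name the arcs $I$ and $J$ so that $\|E_2(J)\|\le a_2/2$. If $\rk F_{E_2(J)}>0$, then Lemma \ref{peripheral} gives $2\|C\|\le W$. Otherwise $\rk F_{E_1(I)}\ge2$ by Lemmas \ref{split} and \ref{count}. The rank stays positive when one chord is deleted, so Lemma \ref{peripheral} gives $2\|C\|\le W+a_1/3$. By (1), there is also a compressing cycle with $2\|C\|\le W+a_3$. Finally,
\[
7\min\{a_1/3,\ a_3\}\le 2a_1+a_3\le W .
\]

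(3) The page $D_1$ has at least two outermost chords, and one of them carries at most $a_1/2$ marks. Apply Lemmas \ref{torus} and \ref{peripheral} to it.
\end{proof}

We now return to $\Gamma\subset F$. For a generic double bubble $X$, take the points of $X\cap\Gamma$ as the marks. Let $a=\min\{a_1,a_2,a_3\}$, and put
\[
\kappa(X)=
\begin{cases}
W&\text{if $F$ is a torus},\\
\min\{W+\max\{a-2,0\},\ 8W/7\}&\text{otherwise}.
\end{cases}
\]

\begin{corollary}\label{add}
If $\kappa(X)<2r(F,\Gamma)$, then $\gamma(B_1)+\gamma(B_2)+\gamma(B_3)=g$ and $\gamma(B_1\cup B_2)=\gamma(B_1)+\gamma(B_2)$.
\end{corollary}

\begin{proof}
Every compressing cycle has at least $r(F,\Gamma)$ marks, so $X$ is not critical by Proposition \ref{key}. The first equality follows from \eqref{full}, and the second then follows from Lemma \ref{genus} (1).
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
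Let $F\supset\Gamma$, and suppose that $r(F,\Gamma)$ exceeds the asserted bound. A small isotopy makes the sphere $S$ and all the double bubbles $X$ of the hierarchy generic. We have $w<2r(F,\Gamma)$, and $\kappa(X)<2r(F,\Gamma)$ for every $X$. The final balls have $\gamma=0$ by Lemma \ref{genus} (3). Undoing the cuts one at a time and using Corollary \ref{add}, we find that both balls bounded by $S$ have $\gamma=0$. This contradicts Lemma \ref{genus} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $f:S^3\to T$ be a sphere decomposition of width $s=sw(L)$. Let $F\supset L$ and put $r=r(F,L)$. We first show that
\begin{equation}\label{either}
2r\le s,\quad\text{or}\quad 2r\le\kappa(X)\text{ for some double bubble $X$ of $f$.}
\end{equation}

Suppose not. For a point $y$ inside an edge of $T$, push the sphere $f^{-1}(y)$ slightly off the points where $L$ touches it without crossing, and make it generic. The resulting sphere $S_y$ is well defined up to isotopy transverse to $L$. By Lemma \ref{genus}, $\gamma$ assigns a number to each side of $y$ in $T$. The two numbers add up to $g$, and they do not change when $F$ is moved by an ambient isotopy preserving $L$.

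Fix $x\in T$. The complement of a regular neighborhood $N$ of $f^{-1}(x)$ consists of balls, one for each component of $T-x$. After moving $F$ by an isotopy preserving $L$, we may assume that the values of $\gamma$ on these balls add up to $g$. For a leaf, we make $N$ disjoint from $F$. For a trivalent vertex, we use Corollary \ref{add}. For any other $x$, up to an isotopy preserving $L$, $N$ is a thin neighborhood of the union of $S_x$ and short arcs leading from $S_x$ to the touching points. In general position it meets $F$ in disks and in annuli around $F\cap S_x$, so Lemma \ref{genus} (1) applies.

If $y\ne x$ is close to $x$, then $f^{-1}([x,y])\subset\operatorname{int}N$ by compactness. So $S_y$ separates the ball in the direction of $y$ from the other balls. Since these balls already account for the whole genus $g$, the number on the side of $y$ away from $x$ equals the value of $\gamma$ on that ball. It follows that the numbers are constant along each edge, that the number on the side of a leaf is zero, and that the three outward numbers at a trivalent vertex add up to $g$. By induction from the leaves, all the numbers are zero. This contradicts $g\ge1$, and proves \eqref{either}.

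We have $s\ge2$, since some sphere of $f$ separates two points on a component of $L$. So all the assertions hold if $2r\le s$. Otherwise, let $X$ be as in \eqref{either}. A nearby fiber inside $B_i$ meets every strand of $L$ which crosses $\partial B_i$. Hence each $s_i=|\partial B_i\cap L|$ is an even number which is at most $s$. Moreover $2W=s_1+s_2+s_3$.

First, $2r\le 8W/7\le 12s/7$, that is, $r\le 6s/7$. Next, let $a=a_1$. If $a\ge2$, then $2r\le W+a-2=s_2+s_3-2\le2s-2$. If $a\le1$, then $2r\le W\le s+1$, and again $r\le s-1$. Finally, if $F$ is a torus, then $s_1+s_2+s_3\ge4r$, so some $s_i$ is at least $2\lceil2r/3\rceil$.
\end{proof}

Recall that a {\em tree decomposition} of width $k$ of a graph assigns a {\em bag} of at most $k+1$ vertices to each node of a tree, so that the two ends of each edge share a bag, and the bags containing any given vertex form a subtree. The {\em treewidth} is the least possible $k$. In the next proof, the passage from curves in a diagram to spheres follows \cite{MPSS}. The quantity bounded in the first step is the vertex congestion studied by Harvey and Wood \cite{HW}.

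\begin{proof}[Proof of the lower bounds in Theorem \ref{tree}]
Take a diagram of $K$ on $S^2$ of treewidth $k=tw(K)$. Removing a kink replaces the graph by a minor, so we may assume that there is no loop edge.

Choose a tree decomposition of width $k$ whose nodes have degree at most three, and in which each edge $e$ of the diagram has its own leaf $l_e$, with both ends of $e$ in its bag. For a crossing $v$, the four leaves of its edges span a subtree with two branch nodes. Insert a new node $x_v$ between these branch nodes, with a copy of a neighboring bag, and attach to $x_v$ a new leaf labeled $v$. Consider the four paths from $x_v$ to the leaves $l_e$ with $e\ni v$. A node other than $x_v$ lies on at most two of them, and on none unless its bag contains $v$. For an edge $e=uv$, the path from $x_u$ to $x_v$ is covered by the paths from $x_u$ and $x_v$ to $l_e$. Therefore:

(*) {\em at each inner node, at most $2k+4$ edges of the diagram join crossings whose labels lie in different branches.}

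Put a small disk in each region of the diagram, and join these disks by disjoint arcs dual to the edges. This divides $S^2$ into disks, which we call cells, along a trivalent graph. There is one cell for each crossing and one for each region. Attach further leaves to the tree for the region cells, at new nodes inside edges. This preserves (*). Regard $S^3$ as the suspension of $S^2$, with $K$ close to the diagram, and write $\widehat Y$ for the suspension of $Y\subset S^2$. We may assume that $F\supset K$ misses the two poles and is in general position with respect to the suspended cells.

Put $\omega=2r(F,K)$ if $F$ is a torus, and $\omega=\frac74r(F,K)$ otherwise. We must show that $2k+4\ge\omega$, so suppose that $2k+4<\omega$. Let $A_1,A_2,A_3$ be the unions of the cells in the branches at an inner node, or on the two sides of an edge, where some $A_i$ may be empty. We claim that
\begin{equation}\label{three}
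\gamma(\widehat A_1)+\gamma(\widehat A_2)+\gamma(\widehat A_3)=g.
\end{equation}
The graph $Z=\bigcup\partial A_i$ meets the diagram in fewer than $\omega$ points. Its vertices have degree two or three, and it has no cut edge, since the two sides of an edge lie in different $A_i$. So each component $Z_0$ is a circle or is 2-connected. It is therefore built from a circle by adding arcs, each of which cuts a complementary disk in two. Such a step suspends to a double bubble $X\subset\widehat Z$, and $W<\omega$ implies $\kappa(X)<2r(F,K)$. By Lemma \ref{genus} (1) and Corollary \ref{add}, $F-\widehat Z_0$ has genus $g$. So every cycle of $F\cap\widehat Z_0$ separates $F$ by \eqref{full}. These graphs are disjoint for different $Z_0$. Hence every cycle of $F\cap\widehat Z$ separates $F$, and \eqref{three} follows.

By \eqref{three} at a node and at an adjacent edge, $\gamma$ is additive when two branches are merged. Each suspended cell is a bridge ball with at most four points of $K$ on its boundary, so it has $\gamma=0$. Thus $\gamma=0$ on both sides of any edge of the tree, which contradicts \eqref{three}.

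For $p\le q$, the standard torus $F$ satisfies $r(F,T(p,q))=p$, since its compressing disks are bounded by meridians and longitudes. Hence $tw(T(p,q))\ge p-2$.
\end{proof}

Theorem \ref{exact} and the upper bound in Theorem \ref{tree} rest on explicit constructions, which are given in the next section.

\section{Applications to examples}

\subsection{Morse positions and algebraic knots}\label{old}

\begin{example}
Put a knot $K$ in a Morse position which realizes its trunk, and let $S$ be a level sphere above $K$. Cut the critical points off the lower ball one at a time, from the top down, each time by a small ball containing one trivial arc. For a maximum, the cutting disk meets $K$ twice, and its boundary bounds a level disk which misses $K$. For a minimum, the cutting disk itself misses $K$. In both cases, the double bubble meets $K$ as often as the larger of the two adjacent levels. So $w=trunk(K)$ and $m=0$, and Theorem \ref{main} gives \eqref{eq:BO}.
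\end{example}

\begin{example}
An algebraic knot is the closure of a tangle built from rational tangles by repeated tangle sums. Undoing the sums is a tangle hierarchy in which every page meets the knot twice. Hence $w\le6$ and $m\le2$, and Theorem \ref{main} recovers $r(K)\le3$ (\cite{O2}, \cite{BO}).
\end{example}

\subsection{Determination of the spherewidth of some torus links}

\begin{proof}[Proof of Theorem \ref{exact}]
The lower bound follows from Theorem \ref{sphere}, applied to the standard torus.

Put $\delta=\sigma_1\cdots\sigma_{p-1}$ and $j=q-p\le\lceil p/3\rceil$, so that $T(p,q)$ is the closure of $\delta^p\delta^j$. Divide the strand positions into three consecutive bundles of sizes $p_1,p_2,p_3\in\{\lfloor p/3\rfloor,\lceil p/3\rceil\}$, with $p_2=\lceil p/3\rceil$. The braid $\delta^j$ gives the first $j$ strands a full twist and carries them across all the others. Stopping after they have crossed $p_1$ strands, we write $\delta^j=\beta\beta'$, where $\beta$ involves only bundles $1,2$, and $\beta'$ involves only bundles $2,3$.

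The full twist on three strands is $\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2^{-1}\cdot\sigma_2^2$. The central element $\delta^p$ is obtained from it by replacing strands with bundles and adding a full twist in each bundle. Hence
\[
\delta^q=\beta\delta^p\beta'=\beta_{12}\beta_{13}\beta_{23},
\]
where $\beta_{ik}$ is a braid on bundles $i$ and $k$ only, supported near an arc joining them.

Draw the closed trivial braid as horizontal circles around a vertical axis, so that the three bundles bound three stacks of horizontal disks, one above another. Give the middle stack a smaller radius. The three arcs can then be taken to be straight segments in three different vertical half-planes, with the segment for $\beta_{13}$ passing outside the middle stack. A regular neighborhood $H$ of the stacks and segments is a solid torus containing $T(p,q)$. It is unknotted, because it has a core with a single maximum.

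Cut each stack by a vertical disk which separates the two segments attached to it. These three meridian disks of $H$ meet the link in $2p_1$, $2p_2$ and $2p_3$ points. Annuli running to the core of the complementary solid torus extend them to the pages of a double bubble. In each of its three balls, the link consists of one braid $\beta_{ik}$, whose ends run along parallel half-circles to the boundary. This is a trivial tangle with
\[
2(p_i+p_k)\le 2(p-\lfloor p/3\rfloor)=2\lceil2p/3\rceil
\]
endpoints. It can be swept out by spheres shrinking to a point, none of which meets the link more often than the boundary does. Together, the three sweepouts form a sphere decomposition of width at most $2\lceil2p/3\rceil$.
\end{proof}

In particular, the knot $T(3k,3k+1)$ has spherewidth $4k$, while \eqref{eq:LM} gives only the lower bound $2k$. The knot $T(3,4)$ also attains $r(K)=sw(K)-1$.

\subsection{Diagrams of torus knots with small treewidth}

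\begin{proof}[Proof of the upper bound in Theorem \ref{tree}]
Take the closed braid diagram of $\delta^q$, and subdivide once each edge in the first or last strand position. This does not lower the treewidth. The resulting graph has vertices $(i,t)$ with $0\le i\le p$, $t\in\mathbb Z_{2q}$ and $i\equiv t\pmod 2$, and its edges join $(i,t)$ to $(i\pm1,t+1)$.

Let $L_t$ be the set of vertices with second coordinate $t$. Two consecutive layers span a path with $p+1$ vertices. Pass from $L_t$ to $L_{t+1}$ by moving along this path, from an end in $L_t$ if there is one. Add the vertices of $L_{t+1}$ to the bag one at a time, and drop a vertex of $L_t$ as soon as its neighbors in $L_{t+1}$ have been added. Each bag has at most one more vertex than the larger layer. Go once around the braid in this way, starting and ending at a layer of the smaller size, and add that layer to every bag. We obtain a tree decomposition whose bags have at most $p+2$ vertices.
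\end{proof}

\section{Related problems}

\subsection{Surfaces of higher genus}

The constant $8/7$ in Proposition \ref{key} exceeds $1$ only because Lemma \ref{balance} cannot always divide the marks on a page evenly.

\begin{problem}
Does Proposition \ref{key} (3) hold for surfaces of every genus?
\end{problem}

A positive answer would give $r(\Gamma)\le w/2$ for all tangle hierarchies, and the optimal inequality $r(L)\le\frac34sw(L)$ for all links.

\subsection{The remaining torus links}

For $2\le p\le q$, Theorem \ref{sphere} and a bridge position give $2\lceil2p/3\rceil\le sw(T(p,q))\le2p$.

\begin{problem}
Determine $sw(T(p,q))$ for $q>\lceil4p/3\rceil$. For fixed $p$, is it equal to $2p$ when $q$ is large?
\end{problem}

\end{document}
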